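\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\C P}
\newcommand{\RP}{\R P}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Contractibility of Lagrangian fillings]{A short proof that Lagrangian fillings of the standard Legendrian sphere are contractible}
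\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every weakly exact Lagrangian filling of the standard Legendrian sphere, in any strong symplectic filling of $(S^{2n-1},\xi_{\st})$ with $n\ge 2$, is contractible. This contains the theorems of Kim and Kwon on exact Maslov zero fillings and on real fillings. The proof uses holomorphic disks of minimal area and needs no Floer homology, gluing, or equivariant transversality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $(W,\omega)$ be a \emph{strong filling} of the standard contact sphere $(S^{2n-1},\xi_{\st})$. Thus $W$ is a compact connected symplectic manifold with boundary $S^{2n-1}$, and near the boundary $\omega$ has a primitive $\lambda$ which defines $\xi_{\st}$ and whose Liouville vector field points outwards. A \emph{Lagrangian filling} of the \emph{standard Legendrian sphere}
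$$
\mathcal{L}_0=S^{2n-1}\cap\R^n
$$
is a compact Lagrangian submanifold $L\subset W$ with $\p L=L\cap\p W=\mathcal{L}_0$ which is tangent to the Liouville vector field near $\p W$. We do not assume that $L$ is connected. The filling is \emph{weakly exact} if every disk in $W$ with boundary on $L$ has zero symplectic area. By Stokes' theorem this holds for an \emph{exact} filling in a \emph{Liouville filling}, that is, when $\lambda$ is a global primitive of $\omega$ and $\lambda|_{TL}$ is exact.

For the standard ball $W=B^{2n}$ the topology of exact fillings is well understood. Eliashberg and Polterovich \cite{EP96} proved uniqueness up to Hamiltonian isotopy when $n=2$, and Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite{CDGG15} proved contractibility in all dimensions. Kim and Kwon \cite{KK24} allowed $W$ to be any Liouville filling and showed that an exact filling with vanishing Maslov class is a homology ball. They combine the vanishing of the symplectic homology of $W$ \cite[Corollary~6.5]{Sei08} with the module structure on wrapped Floer homology and an invariance theorem for its positive part. Shahul \cite{Sha26} recently lifted this argument to the universal cover and obtained simple connectivity under the same hypotheses.

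We prove the following statement by a direct argument.

\begin{TheoremA}\label{thm: A}
Let $n\ge2$ and let $(W,\omega)$ be a strong filling of $(S^{2n-1},\xi_{\st})$. Then every weakly exact Lagrangian filling $L\subset W$ of $\mathcal{L}_0$ is contractible.
\end{TheoremA}

The second main result of \cite{KK24} concerns fillings with a symmetry. A \emph{real symplectic filling} is a strong filling with an anti-symplectic involution $\mathcal{R}$ which restricts to complex conjugation on $S^{2n-1}$ and satisfies $\mathcal{R}^*\lambda=-\lambda$ near the boundary. It is \emph{symplectically aspherical} if $\omega$ vanishes on $\pi_2(W)$, as it does for a real Liouville filling. Theorem~\ref{thm: A} has the following immediate consequence, which contains both main theorems of \cite{KK24} as well as \cite[Theorem~3.2]{KK24}.

\begin{TheoremA}\label{thm: B}
Let $n\ge2$ and let $L$ be either
\begin{enumerate}
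\item an exact Lagrangian filling of $\mathcal{L}_0$ in a Liouville filling of $(S^{2n-1},\xi_{\st})$, or
\item the fixed point set $\Fix(\mathcal{R})$ in a symplectically aspherical real symplectic filling.
\end{enumerate}
Then $L$ is contractible, and in particular $\Ho_*(L;\Z)\cong\Ho_*(B^n;\Z)$. If $n\ge6$, then $L$ is diffeomorphic to $B^n$.
\end{TheoremA}

To prove Theorem~\ref{thm: A} we insert $(W,L)$ into $(\CP^1\times\C^{n-1},\RP^1\times\R^{n-1})$ in place of a ball. All disks then have area an integer multiple of that of a hemisphere, so holomorphic hemispheres cannot break. If $L$ is connected, their boundaries sweep it out with degree one, by a map which is null-homotopic. This forces $L$ to be contractible. A closed component of $L$ is excluded by looking at disks with one simple pole. These would form a compact surface, and the residue would retract that surface onto its boundary.

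The degree method is due to Eliashberg, Floer and McDuff \cite{McD91}, and we use it in the form given by Barth, Geiges and Zehmisch \cite{BGZ19}. The cap, the hemispheres with three boundary constraints, and their evaluation map come from the treatment of real fillings in \cite[Section~3]{KK24}. There the disks are controlled by doubling them with $\mathcal{R}$, which requires equivariant transversality, Smith theory and the Eliashberg--Floer--McDuff theorem. Our first observation is that an area identity (Lemma~\ref{lem: area}) makes the involution unnecessary. Thus the same disks also replace the Floer-theoretic half of \cite{KK24}. Our second is the residue argument. The analytic input consists of bubbling, transversality for domain-dependent almost complex structures, and the orientability of moduli spaces of disks on a spin Lagrangian.

\begin{remark}\
\begin{itemize}
\item According to the introduction of \cite{Sha26}, L.~Du and Z.~Zhou have obtained case (1) of Theorem~\ref{thm: B}, also without a Maslov class assumption, in work in preparation. We have not seen their argument and claim no priority for that statement.
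\item The restriction $n\ge2$ is implicit in \cite{KK24}. For $n=1$ a connected filling is an arc, but a surface of positive genus can contain exact circles as well.
\item The Floer-theoretic method of \cite{KK24} also applies to certain other index-positive Legendrians, which we do not consider.
\end{itemize}
\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec: disks} describes the cap and the basic properties of disks in it. Section~\ref{sec: homotopy} proves that connected fillings are contractible. In Section~\ref{sec: connected} we show that every weakly exact filling is connected and deduce Theorems~\ref{thm: A} and~\ref{thm: B}.

\section{Holomorphic disks in the capped filling}\label{sec: disks}

\subsection{Capping construction}
Let $(W,\omega)$ and $L$ be as in Theorem~\ref{thm: A}. After attaching a piece of the symplectization and rescaling $\omega$, we may identify a collar of the boundary in $(W,L)$ symplectically with a collar of the boundary in the pair of unit balls $(B^{2n},B^n)\subset(\C^n,\R^n)$. This affects neither weak exactness nor the diffeomorphism type of $L$.

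Choose a rotation invariant area form $\sigma$ on $\CP^1=\C\cup\{\infty\}$ which is standard on $\{|z|\le2\}$. Our model of the disk is the hemisphere
$$
D=\{\operatorname{Im}z\ge0\}\cup\{\infty\},\qquad \p D=\RP^1=\R\cup\{\infty\},
$$
and we put $a=\int_D\sigma$. Give $\CP^1\times\C^{n-1}$ the form $\Omega_0=\sigma\oplus\omega_{\st}$ and define
$$
Z=W\cup\big((\CP^1\times\C^{n-1})\setminus\Int B^{2n}\big),\qquad
\Lambda=L\cup\big((\RP^1\times\R^{n-1})\setminus\Int B^{n}\big).
$$
The forms $\omega$ and $\Omega_0$ glue to a symplectic form $\Omega$ on $Z$, for which $\Lambda$ is Lagrangian. Fix an $\Omega$-compatible almost complex structure $J_0$ which is standard near $Z\setminus\Int W$.

There is a smooth collapsing map
$$
\pi=(p,q)\colon (Z,\Lambda)\longrightarrow(\CP^1\times\C^{n-1},\RP^1\times\R^{n-1}).
$$
It is the identity near $Z\setminus\Int W$, multiplication by a radial cutoff function on the collar, and zero on the rest of $W$. In particular $|p|\le1$ and $\|q\|\le1$ on $W$, and $p$ vanishes on every closed component of $L$. We write $Z_\infty=p^{-1}(\infty)$.

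A \emph{disk on} a Lagrangian $N\subset Z$ is a smooth map $u\colon(D,\p D)\to(Z,N)$, and its \emph{area} is $\int_Du^*\Omega$. The next lemma is the only place where weak exactness is used.

\begin{lemma}\label{lem: area}
Every disk on $\Lambda$ has area in $a\Z$. Every sphere in $Z$, and every disk on a closed component of $L$, has area in $2a\Z$.
\end{lemma}

\begin{proof}
The form $\eta=\Omega-\pi^*\Omega_0$ is supported in $\Int W$. We claim that $\int u^*\eta=0$ for every disk $u$ on $\Lambda$. If $u$ lies in $W$, then $\int u^*\Omega=0$ by hypothesis, and $\int(\pi\circ u)^*\Omega_0=0$ because $\pi\circ u$ is a disk in $(B^{2n},B^n)$.

In general, make $u$ and $u|_{\p D}$ transverse to $\p W$ and consider the surface $S=u^{-1}(Z\setminus\Int W)$. Since $\mathcal{L}_0$ is connected, the restriction of $u$ to $u^{-1}(\p W)$ extends over $S\cap\p D$ with values in $\mathcal{L}_0$. Since $S^{2n-1}$ is simply connected, it then extends over $S$ with values in $\p W$. Replacing $u|_S$ by this extension gives a disk in $(W,L)$ with the same integral of $\eta$. This proves the claim.

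As $q\circ u$ has boundary on $\R^{n-1}$, it has zero area, and so
$$
\int_Du^*\Omega=\int_D(p\circ u)^*\sigma .
$$
The right-hand side lies in $a\Z$ because the two hemispheres generate $\Ho_2(\CP^1,\RP^1)$. It lies in $2a\Z$ if $p\circ u$ is constant on $\p D$. This covers disks on closed components, and also spheres, which up to homotopy are disks with constant boundary.
\end{proof}

We call a disk \emph{standard} if it misses $\Int W$ and has the form $u=(g,v)$, where $g$ is a rational function with real coefficients and $v\in\R^{n-1}$ is constant. Its area is $a\deg g$ and its Maslov index is $2\deg g$. For a map $f$ on $D$ with real boundary values, $f^\#$ denotes the extension to $\CP^1$ given by $f^\#(\bar z)=\overline{f(z)}$. Although $Z$ carries no involution, we can always double $p\circ u$ and $q\circ u$ in this way when $u$ is a disk on $\Lambda$.

\begin{lemma}\label{lem: standard}
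Let $u$ be a disk on $\Lambda$ which is $J_0$-holomorphic on $u^{-1}(Z\setminus\Int W)$. If $u$ misses $\Int W$, or if $\|q\circ u\|>1$ somewhere, then $u$ is standard.
\end{lemma}

\begin{proof}
In the first case Schwarz reflection shows that $u^\#\colon\CP^1\to\CP^1\times\C^{n-1}$ is holomorphic, so $u$ is standard. In the second case $(q\circ u)^\#$ is holomorphic wherever its norm exceeds $1$. By the maximum principle it is locally constant near every point where its norm is maximal. Hence it is constant, and we are in the first case.
\end{proof}

\subsection{Compactness and transversality}
We record two standard facts in the form in which we need them. Let $N\subset Z$ be a properly embedded Lagrangian and let $J=(J_z)_{z\in D}$ be a smooth family of $\Omega$-compatible almost complex structures. A disk $u$ is \emph{$J$-holomorphic} if $du(z)$ is complex linear with respect to $J_z$ for every $z$. Its area then equals its energy. The first fact is Gromov's observation that curves of minimal area cannot break \cite{Gro85}.

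\begin{lemma}\label{lem: compact}
Let $b>0$, and suppose that all spheres in $Z$ and all disks on $N$ have area in $b\Z$. Let $u_\nu$ be $J$-holomorphic disks on $N$ of area $b$ with images in a fixed compact set. Then a subsequence either converges in $C^\infty(D)$, or converges in $C^\infty_{\mathrm{loc}}(D\setminus\{z_0\})$ to a constant in $N$, for some $z_0\in D$.
\end{lemma}

\begin{proof}
We use the bubbling argument of \cite[Sections~4.1, 4.2 and~4.6]{MS12}. Where the derivatives are locally uniformly bounded, a subsequence converges in $C^\infty_{\mathrm{loc}}$. If they blow up at $z_0$ along a subsequence, rescaling produces a non-constant $J_{z_0}$-holomorphic sphere or disk on $N$. This bubble has area at least $b$, so the energy of $u_\nu$ outside any neighborhood of $z_0$ tends to zero. Hence there is no second blow-up point, and the limit on $D\setminus\{z_0\}$ is constant.
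\end{proof}

Now fix a homotopy class of disks on $N$ of positive area and Maslov index $\mu$. Impose constraints $u(z_j)\in C_j$ at finitely many fixed distinct points $z_j\in D$. Here $C_j$ is a submanifold of $Z$ if $z_j\in\Int D$, and of $N$ if $z_j\in\p D$. A $J$-holomorphic solution is \emph{regular} if the linearized Cauchy--Riemann operator, restricted to vector fields satisfying the linearized boundary condition and constraints, is onto. If all solutions are regular, they form a smooth manifold of dimension
\begin{equation}\label{eq: dim}
n+\mu-\sum_j\operatorname{codim}C_j .
\end{equation}

\begin{lemma}\label{lem: regular}
Let $P\subset D\times Z$ be open and relatively compact. There is a family $J$, agreeing with $J_0$ to infinite order outside $P$, with the following properties.
\begin{enumerate}
\item Every solution whose graph meets $P$ is regular.
\item Let $u=(g,v)$ be a standard solution whose graph misses $P$, and suppose that $N=\Lambda$ near $u(\p D)$. Then the linearized operator is a direct sum of operators on line bundles of Maslov indices $2\deg g,0,\dots,0$. A summand of Maslov index $m$ is onto when restricted to sections vanishing at $k$ boundary points and $l$ interior points, provided that $k+2l\le m+1$.
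\end{enumerate}
\end{lemma}

\begin{proof}
By the Sard--Smale argument \cite[Section~3.2]{MS12}, for (1) it suffices to check surjectivity when $J$ is also allowed to vary in $P$. Work with vector fields of class $W^{1,s}$, $s>2$, and let $\zeta\in L^{s/(s-1)}$ annihilate the image. Then $\zeta$ solves the adjoint equation on $\Int D\setminus\{z_j\}_j$ and is continuous there. It vanishes wherever $(z,u(z))\in P$ and $du(z)\ne0$, since $J$ can be varied freely in an arbitrarily small neighborhood of $(z,u(z))$; see \cite[Lemma~3.2.2]{MS12}. As $u$ is non-constant, such points form a non-empty open set. Hence $\zeta=0$ by unique continuation.

In (2) the operator is that of the product $\CP^1\times\C^{n-1}$, so it splits as stated. A summand of Maslov index $m\ge0$ is onto \cite[Theorem~C.1.10]{MS12}. By reflection, its kernel consists of the real holomorphic sections of $\mathcal{O}(m)\to\CP^1$, that is, of real binary forms of degree $m$. By interpolation, their values can be prescribed at $k$ real points and $l$ conjugate pairs of points when $k+2l\le m+1$.
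\end{proof}

\section{Homotopy type of connected Lagrangian fillings}\label{sec: homotopy}

In this section we prove Theorem~\ref{thm: A} for connected fillings.

\begin{proposition}\label{prop: contractible}
If $L$ is connected, then it is contractible.
\end{proposition}

\subsection{The moduli space}
For $v\in\R^{n-1}$ with $\|v\|\ge1$ let $u_v(z)=(z,v)$. Fix $v_0$ with $\|v_0\|>1$. Let $\mathcal{M}$ be the space of $J$-holomorphic disks $u$ on $\Lambda$ which are homotopic to $u_{v_0}$ and satisfy
\begin{equation}\label{eq: three}
u(t)\in\{t\}\times\R^{n-1}\qquad\text{for }t=-2,\,2,\,\infty .
\end{equation}
Here $J$ is given by Lemma~\ref{lem: regular} with $P=D\times\Int W$.

A standard disk $(g,v)$ in $\mathcal{M}$ equals $u_v$, because $g$ has degree one and fixes three points. It is regular by Lemma~\ref{lem: regular}(2), as we impose three boundary constraints on a summand of Maslov index two. All other disks in $\mathcal{M}$ meet $\Int W$ by Lemma~\ref{lem: standard}, and are regular by Lemma~\ref{lem: regular}(1). By \eqref{eq: dim}, $\mathcal{M}$ is a manifold of dimension $n+2-3=n-1$.

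\subsection{Evaluation map}
The manifold $\widehat L=\Lambda\setminus Z_\infty=L\cup(\R^n\setminus\Int B^n)$ deformation retracts onto $L$.

\begin{lemma}\label{lem: ev}
The formula $\ev(u,t)=u(t)$ defines a proper, null-homotopic map
$$
\ev\colon\mathcal{M}\times\R\longrightarrow\widehat L
$$
which has a regular value with exactly one preimage.
\end{lemma}

\begin{proof}
For $u\in\mathcal{M}$, the map $h=(p\circ u)^\#\colon\CP^1\to\CP^1$ has degree one and is holomorphic on the open set $\{1<|h|\le\infty\}$. It is not constant on any component of this set, since such a component would be open and closed in $\CP^1$. So each pole of $h$ contributes positively to the degree, and $\infty$ is the only pole. Thus $\mathcal{M}\times\R$ is exactly the preimage of $\widehat L$ under the evaluation map $\mathcal{M}\times\p D\to\Lambda$.

For properness it therefore suffices to consider the latter map. Let $u_\nu\in\mathcal{M}$ be disks meeting a fixed compact set. By Lemma~\ref{lem: standard}, each $q\circ u_\nu$ is either constant or bounded by $1$, so the images lie in a fixed compact set. By Lemma~\ref{lem: area} we may apply Lemma~\ref{lem: compact} with $b=a$. Its second alternative is impossible: two of the three points in \eqref{eq: three} differ from $z_0$, and they are mapped to disjoint closed sets. Hence a subsequence converges in $\mathcal{M}$.

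The space $\mathcal{M}\times\R$ deformation retracts onto $\mathcal{M}\times\{2\}$, which is mapped into the contractible set $\{2\}\times\R^{n-1}\subset\widehat L$. So $\ev$ is null-homotopic.

Finally, Lemma~\ref{lem: standard} shows that $(u_{v_0},0)$ is the only preimage of $(0,v_0)$. It is a regular point, because $(t,v)\mapsto(u_v,t)$ is a local right inverse of $\ev$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: contractible}}
The rest is the degree argument of \cite[Section~2]{BGZ19}. As in \cite[Section~2.3]{KK24}, we work first over $\Z_2$ in order to obtain a spin structure.

Being null-homotopic, $\ev$ lifts to the universal cover of $\widehat L$, and the lift is again proper. Among the points of the cover lying over $(0,v_0)$, one has a single preimage and the others have none. All of them are regular values, so each computes the mod $2$ degree of the lift. Hence the cover has only one sheet, and $\pi_1(L)=0$.

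Let $R=\Z_2$. Since $\ev$ is proper and has degree $\pm1$ over $R$, we have
\begin{equation}\label{eq: PD}
\ev_*\big(\ev^*\alpha\cap[\mathcal{M}\times\R]\big)=\pm\,\alpha\cap[\widehat L]\qquad\text{for all }\alpha\in\Ho^*_c(\widehat L;R).
\end{equation}
By Poincar\'e duality, $\ev_*$ is onto $\Ho_*(\widehat L;R)$. As $\ev$ is null-homotopic, $\widetilde{\Ho}_*(L;R)=0$.

Thus $\Lambda$ is obtained from $\RP^1\times\R^{n-1}$ by replacing a ball with a simply connected $\Z_2$-homology ball. It is therefore orientable, and $\Ho^2(\Lambda;\Z_2)=0$ by the Mayer--Vietoris sequence. So $\Lambda$ is spin. For disks on a spin Lagrangian, the determinant line bundle of the linearized Cauchy--Riemann operators is orientable \cite[Section~8.1]{FOOO09}. The hypersurfaces in \eqref{eq: three} are co-oriented, so $\mathcal{M}$ is orientable. Now \eqref{eq: PD} holds with $R=\Z$, and $\widetilde{\Ho}_*(L;\Z)=0$. By the theorems of Hurewicz and Whitehead, $L$ is contractible. \qed

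\section{Connectedness of Lagrangian fillings}\label{sec: connected}

Since $\mathcal{L}_0$ is connected, it remains to prove the following.

\begin{proposition}\label{prop: closed}
The filling $L$ has no closed component.
\end{proposition}

For $W=B^{2n}$ this follows from Gromov's theorem \cite{Gro85}, and in the exact case it follows from \cite[Corollary~6.5]{Sei08} and Viterbo functoriality \cite{Vit99}. We use neither result. The underlying phenomenon, that a moduli space of disks has an end where the boundary shrinks to a point and a sphere bubbles off, is well known; see \cite{FOOO09}. We arrange for this end to consist of explicit rational functions, so that no gluing theorem is needed.

\subsection{Disks with one pole}
Suppose that $K_0$ is a closed component of $L$, and let $x=(0,v_0)$. There is a Hamiltonian diffeomorphism $\phi$, compactly supported in the connected manifold $Z\setminus Z_\infty$, such that $K=\phi(K_0)$ coincides with $\Lambda$ near $x$. Indeed, first move a point of $K_0$ to $x$, and rotate its tangent space to $T_x\Lambda$ by a cut-off unitary flow. Near $x$ the result is the graph of an exact form $df$ over $\Lambda$ with $df(x)=0$, and the cut-off Hamiltonian flow of $\pm f$ flattens it. By Lemma~\ref{lem: area}, all disks on $K$ have area in $2a\Z$.

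Choose
\begin{itemize}
\item a closed ball $U\subset\{\|q\|>1\}$ centered at $x$, near which $K=\Lambda$;
\item an open neighborhood $V$ of $K$ with compact closure in $Z\setminus Z_\infty$;
\item an open neighborhood $A$ of $\p D$ in $D$ with $i\notin\overline A$.
\end{itemize}
Put $P=A\times(V\setminus U)$. For $c\in\C\setminus\{0\}$ consider the standard disk
$$
w_c(z)=\Big(\frac{c}{z-i}+\frac{\bar c}{z+i},\ v_0\Big),
$$
which has area $2a$ and Maslov index $4$. Fix $\epsilon>0$ such that $w_c(\overline A)\subset U$ for $0<|c|<2\epsilon$. For these $c$, the $w_c$ are mutually homotopic disks on $K$ whose graphs miss $P$. Let $\mathcal{N}$ be the space of $J$-holomorphic disks $u$ on $K$ in their homotopy class such that
$$
u(\infty)=x,\qquad u(i)\in Z_\infty,
$$
where $J$ is now given by Lemma~\ref{lem: regular} for this problem and this $P$. Then $w_c\in\mathcal{N}$ for $0<|c|<2\epsilon$.

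\begin{lemma}\label{lem: surface}
The space $\mathcal{N}$ is a surface without boundary. Every sequence in $\mathcal{N}$ has a subsequence which either converges or is of the form $w_{c_\nu}$ with $c_\nu\to0$.
\end{lemma}

\begin{proof}
Suppose that the graph of $u\in\mathcal{N}$ misses $P$. Then $u$ is $J_0$-holomorphic and $u(\p D)\subset K\cap U\subset\Lambda$. By Lemma~\ref{lem: standard}, $u=(g,v_0)$ is standard. The real rational function $g$ has degree two, poles at $\pm i$ and a zero at $\infty$. Hence $u=w_c$ for some $c$. This disk is regular by Lemma~\ref{lem: regular}(2), with $(m,k,l)=(4,1,1)$ for the first summand and $(0,1,0)$ for the others. The remaining disks are regular by Lemma~\ref{lem: regular}(1). By \eqref{eq: dim}, $\dim\mathcal{N}=n+4-n-2=2$.

Choose $r>1$ with $\|q\|\le r$ on $V$. For $u\in\mathcal{N}$, the map $q\circ u$ is holomorphic wherever its norm exceeds $r$, so $\|q\circ u\|\le r$ by the maximum principle. Thus Lemma~\ref{lem: compact} applies, with $b=2a$, to any sequence $u_\nu$ in $\mathcal{N}$. Suppose that its second alternative occurs. Since $u_\nu(i)\in Z_\infty$ and $K\cap Z_\infty=\emptyset$, we have $z_0=i$. The limiting constant is then $u_\nu(\infty)=x$. For large $\nu$ it follows that $u_\nu(\overline A)\subset U$, so the graph of $u_\nu$ misses $P$ and $u_\nu=w_{c_\nu}$. As $u_\nu\to x$ on $\p D$, we have $c_\nu\to0$.
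\end{proof}

\subsection{Proof of Proposition~\ref{prop: closed}}
Every $u\in\mathcal{N}$ is homotopic to $w_\epsilon$ and so has intersection number one with $Z_\infty$. Since $J$ is standard near $Z_\infty$, this number counts the poles of $p\circ u$ with their positive multiplicities. Hence the pole at $i$ is simple, and its residue defines a continuous map
$$
\res\colon\mathcal{N}\longrightarrow\C\setminus\{0\},\qquad\res(w_c)=c .
$$
In particular, $c\mapsto w_c$ embeds the punctured disk $\{0<|c|<2\epsilon\}$ as an open subset of the surface $\mathcal{N}$. By Lemma~\ref{lem: surface},
$$
\mathcal{N}_\epsilon=\mathcal{N}\setminus\{w_c\mid0<|c|<\epsilon\}
$$
is a compact surface whose boundary is the circle $\{w_c\mid|c|=\epsilon\}$. The map $\res/|\res|\colon\mathcal{N}_\epsilon\to S^1$ restricts to a homeomorphism on this circle. This is impossible, because the boundary of a compact surface is null-homologous mod $2$. \qed

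\subsection{Proofs of Theorems~\ref{thm: A} and~\ref{thm: B}}
By Proposition~\ref{prop: closed}, a weakly exact filling is connected, and by Proposition~\ref{prop: contractible} it is contractible. This proves Theorem~\ref{thm: A}.

In case (1) of Theorem~\ref{thm: B}, the filling is weakly exact by Stokes' theorem. In case (2), the involution $\mathcal{R}$ preserves the Liouville vector field, so $L=\Fix(\mathcal{R})$ is a Lagrangian filling of $\mathcal{L}_0$. A disk $u$ in $(W,L)$ and its mirror image $z\mapsto\mathcal{R}(u(\bar z))$ form a sphere of area $2\int_Du^*\omega$. This area vanishes by asphericity, so $L$ is again weakly exact. In both cases $L$ is contractible by Theorem~\ref{thm: A}.

Finally, a compact contractible manifold of dimension $n\ge6$ with simply connected boundary is diffeomorphic to $B^n$, by the $h$-cobordism theorem \cite[Section~9, Proposition~A]{Mil65}. \qed

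\end{document}
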